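\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\title{An elementary proof of the closed-or-dense dichotomy\\ for isoperiodic leaves in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ygouf proved that the isoperiodic leaves of a rank one affine invariant orbifold are either all closed or all dense, and that in the second case the foliation is ergodic. We give a short proof from the definitions. The dichotomy comes from one recurrent point and one $2\times2$ matrix computation. Ergodicity comes from one application of Fubini's theorem.
\end{abstract}

\section{Introduction}

Let $G=SL_2(\R)$. Let $\M$ be an affine invariant orbifold in a stratum of translation surfaces, and let $\M_1$ be its unit area locus. The affine measure $m$ is a $G$-invariant Borel probability measure on $\M_1$. We use no other property of it.

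\begin{theorem}[Ygouf \cite{Y2}]
Suppose $\M$ has rank one. Either all leaves of the $\M$-isoperiodic foliation are closed, or all are dense in $\M_1$. In the second case the foliation is ergodic: every Borel set $A\subset\M_1$ that is a union of leaves has $m(A)\in\{0,1\}$.
\end{theorem}

\paragraph{Previous work.}
In \cite{Y1}, Ygouf showed that in rank one the linear action is transitive on leaves, and proved the dichotomy for Prym eigenform loci in genus two and three. His proof in \cite{Y2} is the only proof of the full theorem known to me. It disintegrates $m$ over the $\sigma$-algebra of saturated sets, and corrects the resulting map into the space of probability measures so that it is strictly equivariant. Varadarajan's theorem on Borel actions and a measurable inverse theorem then produce a closed subgroup of finite covolume in $G$, to which the Borel density theorem is applied. Density of the leaves is deduced from ergodicity. Chaika and Weiss \cite[Theorem 1.2]{CW} later proved a related alternative for real Rel flows in any rank. It rests on a much deeper input, a measure classification on products of strata due to Brown, Eskin, Filip and Rodriguez Hertz.

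\paragraph{What is new.}
The contribution is the proof, which works directly with the stabilizer of one well-chosen leaf. It uses no conditional measures, no measurable leaf space, no theory of Borel actions and no measure on a quotient of $G$. It also does without the Borel density theorem, Cartan's closed subgroup theorem and the ergodicity of the $G$-action. No lemma of \cite{Y1,Y2} is assumed. The only dynamical input is Poincar\'e recurrence:
\begin{quote}
If a homeomorphism $T$ of a separable metric space preserves a Borel probability measure, then almost every point $x$ is \emph{recurrent}, that is, $T^{k_n}x\to x$ for some integers $k_n\to\infty$.
\end{quote}

The ideas have classical sources. Reading leaf closures from the closure of a group is standard for Lie foliations \cite{Fe}. Playing recurrence against the growth of matrices is the mechanism behind the Borel density theorem \cite{Bo,Fu,Da}; here it reduces to formula \eqref{conj} below. The last step adapts the usual convolution proof that a dense subgroup acts ergodically on the ambient group.

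\section{Definitions and a local lemma}

We recall the standard definitions; see \cite[\S2]{Y1} and \cite[\S\S2--3]{SY}. A surface $x$ in a stratum $\mathcal H$ has a period chart $\varphi\colon U\to\mathcal H$ with $\varphi(\xi)=x$. Here $U$ is a small convex open neighbourhood of $\xi$ in
\[
H^1(S,\Sigma;\R^2)=H^1(S,\Sigma;\R)\times H^1(S,\Sigma;\R),
\]
and $\varphi$ identifies a neighbourhood of $x$ with the quotient of $U$ by a finite group fixing $\xi$. Matrices act on the coefficients $\R^2$, and $\varphi(g\eta)=g\varphi(\eta)$ for $(g,\eta)$ near $(I,\xi)$. Let $\rho$ denote restriction to absolute cohomology, so that $\rho\eta$ records the absolute periods of $\varphi(\eta)$. The area of $\varphi(\eta)$ is the intersection product of the two components of $\rho\eta$.

An affine invariant orbifold $\M$ is connected and $GL_2^+(\R)$-invariant. Rescaling maps $\M$ onto $\M_1$, so $\M_1$ is connected too. In a small chart at $x\in\M$, the set $\varphi^{-1}(\M)$ is a finite union of \emph{sheets} $U\cap(V\times V)$ through $\xi$, where each $V$ is a linear subspace of $H^1(S,\Sigma;\R)$. This allows for orbifold points and self-intersections. \emph{Rank one} means that $\dim\rho(V)=2$ for each sheet.

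The isoperiodic foliation $\mathcal F$ of $\mathcal H$ is given in charts by the level sets of $\rho$. The \emph{leaf} $L_x$ of $x\in\M_1$ is the connected component of $\mathcal F_x\cap\M$ containing $x$. These leaves partition $\M_1$. Since $G$ preserves $\M$ and commutes with $\rho$, we have $gL_x=L_{gx}$ for all $g\in G$.

Rank one enters only through the following form of the well-known local product structure (compare \cite[\S2.3]{CWY}).

\begin{lemma}
If $x_n\to x$ in $\M_1$, there are $g_n\to I$ in $G$ such that $x_n\in g_nL_x$ for all large $n$. Consequently $G$ acts transitively on the set of leaves.
\end{lemma}

\begin{proof}
For large $n$ write $x_n=\varphi(\xi_n)$ with $\xi_n\to\xi$. Let $U\cap(V_n\times V_n)$ be a sheet containing $\xi_n$. The two components of $\rho\xi$ have intersection product $1$, so they form a basis of the plane $\rho(V_n)$. Hence $\rho\xi_n=g_n\rho\xi$ for a unique real matrix $g_n$, and $g_n\to I$. Comparing areas gives $\det g_n=1$. For large $n$ the segment from $\xi$ to $g_n^{-1}\xi_n$ lies in the sheet, and $\rho$ is constant on it. Thus $g_n^{-1}x_n\in L_x$.

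It follows that $GL$ is open in $\M_1$ for every leaf $L$. These sets partition the connected space $\M_1$, so there is only one of them.
\end{proof}

\section{Proof of the theorem}

By Poincar\'e recurrence, we can choose $x\in\M_1$ that is recurrent for both
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{and}\qquad
v=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Put $L=L_x$. Let $\Gamma=\{g\in G: gL=L\}=\{g\in G: gx\in L\}$ be its stabilizer, and let $H$ be the closure of $\Gamma$, a subgroup of $G$.

\paragraph{Step 1: either $\Gamma$ is discrete or $H=G$.}
Suppose $\Gamma$ is not discrete. Then it contains matrices $I+\varepsilon_nY_n$ with $0<\varepsilon_n\to0$ and $\|Y_n\|=1$. Passing to a subsequence, $Y_n\to Y\neq0$. For every $t\in\R$,
\[
e^{tY}=\lim_{n\to\infty}(I+\varepsilon_nY_n)^{\lfloor t/\varepsilon_n\rfloor}\in H.
\]
In particular $Y$ has trace zero, say $Y=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$. The polynomial $p(k)=b-2ak-ck^2$ is nonzero, and as $k\to\infty$,
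\begin{equation}\label{conj}
\frac{u^kYu^{-k}}{p(k)}
=\frac1{p(k)}\begin{pmatrix}a+ck&p(k)\\c&-a-ck\end{pmatrix}
\longrightarrow\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation}
Indeed, each of the polynomials $a+ck$ and $c$ is either zero or of smaller degree than $p$.

Choose $k_n\to\infty$ with $u^{k_n}x\to x$. By the Lemma there are $g_n\to I$ with $\gamma_n:=g_n^{-1}u^{k_n}\in\Gamma$ for large $n$. By \eqref{conj}, for every $t\in\R$,
\[
H\ni\ \gamma_n\,e^{tY/p(k_n)}\,\gamma_n^{-1}
=g_n^{-1}\exp\!\Big(t\,\frac{u^{k_n}Yu^{-k_n}}{p(k_n)}\Big)\,g_n
\longrightarrow\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
So $H$ contains all upper triangular unipotent matrices. The same argument with $v$, exchanging the two coordinates, shows that it contains the lower triangular ones. Together these generate $G$, so $H=G$.

\paragraph{Step 2: the leaves are all closed or all dense.}
By the Lemma, each $y\in\M_1$ lies in $gL$ for some $g\in G$. For any such pair $y,g$ we claim that
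\begin{equation}\label{closure}
y\in\overline L\iff g\in H.
\end{equation}
If $\gamma_n\to g$ with $\gamma_n\in\Gamma$, then the points $\gamma_ng^{-1}y$ lie in $L$ and converge to $y$. Conversely, suppose $y_n\to y$ with $y_n\in L$. The Lemma gives $g_n\to I$ with $L=g_ngL$ for large $n$. Then $g_ng\in\Gamma$, so $g\in H$. This proves \eqref{closure}.

If $\Gamma$ is discrete, then $H=\Gamma$, and \eqref{closure} says that $L$ is closed. Also by \eqref{closure}, $L$ is dense if and only if $H=G$. Every leaf is the image of $L$ under a homeomorphism $g\in G$ of $\M_1$, so Step 1 gives the dichotomy.

\paragraph{Step 3: ergodicity.}
Suppose the leaves are dense, so that $\Gamma$ is dense in $G$. Let $A$ be a Borel union of leaves and put $f=\mathbf 1_A-m(A)$. Fix a right Haar measure $dg$ on $G$. For $\psi\in C_c(G)$ and $y\in\M_1$ define
\[
F(y)=\int_G\psi(g)f(gy)\,dg.
\]
Since $G$ permutes the leaves, $F$ is constant on each leaf. The function
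\[
h\longmapsto F(hx)=\int_G\psi(gh^{-1})f(gx)\,dg
\]
is continuous on $G$, because $\psi\in C_c(G)$ and $f$ is bounded. It equals $F(x)$ on $\Gamma$, and hence on all of $G$. Every leaf meets $Gx$, so $F$ is constant on $\M_1$. By Fubini's theorem and the invariance of $m$,
\[
\int_G\psi(g)f(gx)\,dg=F(x)=\int_{\M_1}F\,dm=\int_G\psi\,dg\int_{\M_1}f\,dm=0.
\]
As $\psi$ is arbitrary, $f(gx)=0$ for almost every $g$. For any one such $g$ we get
\[
m(A)=\mathbf 1_A(gx)\in\{0,1\}.
\]
This completes the proof.\qed

\end{document}
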